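\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\fb}{\overline{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\ppt}{ppt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Thresholds of lifts of rational double points]{Perfectoid pure thresholds of lifts of rational double points via linear independence}
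\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Takamatsu and Yoshikawa on the rationality, the ascending chain condition, and the accumulation points of perfectoid pure thresholds of lifts of rational double points.
A linear independence lemma bounds the denominators of the thresholds and replaces their case-by-case computation.
\end{abstract}

\maketitle

\section{Introduction}

Perfectoid purity \cite{BMP} is a counterpart of $F$-purity in mixed characteristic.
It gives rise to a numerical invariant $\ppt(R,p)$, the \emph{perfectoid pure threshold} of $p$, modeled on the $F$-pure threshold of \cite{TW}.
For a perfectoid pure ring $R$, this is the supremum of the numbers $i/p^e\geq 0$ such that $R\to P\xrightarrow{\varpi^i}P$ is pure for some perfectoid $R$-algebra $P$ and some $p^e$-th root $\varpi\in P$ of $p$.

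Yoshikawa expressed this threshold through Frobenius operators in \cite{YosA} and \cite{YosB}, and deduced that it is rational for regular local rings.
Takamatsu and Yoshikawa then treated lifts of rational double points (RDPs).
Here an RDP over an algebraically closed field $k$ is the completed local ring of a non-smooth canonical surface singularity.
A \emph{$W(k)$-lift} of it is a complete local flat $W(k)$-algebra $R$ with $R/pR$ isomorphic to the given ring.
The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theoremA}[{\cite[Theorem~A]{TY}}; see Theorem~\ref{main}]\label{intro:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and put
\[
\Sigma:=\{\ppt(R,p)\mid \text{$R$ is a $W(k)$-lift of an RDP over $k$}\}.
\]
Then $\Sigma\subseteq\Q$, the ascending chain condition holds for $\Sigma$, and $\Sigma$ has no accumulation point other than $0$.
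When $p=2$, we have $1/m\in\Sigma$ for every integer $m\geq1$.
\end{theoremA}

The proof in \cite{TY} encodes the threshold in a sequence of integers, the multi-height, and develops Fedder-type criteria for it.
It then lists the thresholds of all lifts in type $E$, and analyzes the multi-heights of arbitrary lifts in type $D$ through two recursions.

We attach such a sequence to \emph{every} nonzero linear functional on $k[[x,y,z]]$.
The main observation is that functionals with distinct sequences are linearly independent (Lemma~\ref{independent}).
It follows that the multi-height has at most $\tau+1$ distinct tails, where $\tau$ is the Tjurina number of the special fiber.
Hence the lifts of a fixed RDP have finitely many thresholds, all rational.
The same holds for quasi-$F$-split isolated hypersurface singularities of any dimension (Corollary~\ref{isolated}).
Only one infinite family then remains, type $D$ in characteristic $2$, and a parity argument controls it.
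We do not recover the table of explicit values in \cite{TY}, which this proof does not need.

We use three general inputs, all older than \cite{TY}: Yoshikawa's formula (Theorem~\ref{criterion}), the quasi-$F$-splitting of RDPs in its Fedder-type form (Theorem~\ref{qfs}), and Artin's equations \cite{Art}.
No result of \cite{TY} is used, but several ideas come from there.
These are the multi-height, the use of ideals $J$ with $J\subseteq u(f^{p-1}J)$, the parity of exponents in type $D$, and the examples with threshold $1/m$.
Counting by the colength of the Jacobian ideal follows the bounds for jumping numbers in \cite{ELSV} and \cite{KLZ}, and the passage from finiteness to rationality is familiar from \cite{BMS}.

\section{Height sequences and the threshold of \texorpdfstring{$p$}{p}}

\subsection{Definition of height sequences}

In this subsection, we define the height sequence of a functional and check that it exists for lifts of RDPs.

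\begin{notation}\label{notation}
Let $k$ be an algebraically closed field of characteristic $p>0$.
Put $A:=W(k)[[x_1,\ldots,x_N]]$ and $\Ab:=A/pA$, and let $\m$ be the maximal ideal of $\Ab$.
Let $\phi$ be the Frobenius lift of $A$ with $\phi(x_i)=x_i^p$, and put $\Delta(a):=(a^p-\phi(a))/p$.
The binomial theorem gives
\begin{equation}\label{eq:delta}
\Delta(a+pb)\equiv\Delta(a)-b^p,\qquad
\Delta(a^{p-1})\equiv-a^{p(p-2)}\Delta(a)\pmod p.
\end{equation}

Each $a\in\Ab$ is uniquely a sum $\sum a_\alpha^p x^\alpha$ over $\alpha\in\{0,\ldots,p-1\}^N$, and we put $u(a):=a_{(p-1,\ldots,p-1)}$.
This is the standard generator of $\Hom_{\Ab}(F_*\Ab,\Ab)$; we omit $F_*$ from the notation.
We have $u(b^pa)=bu(a)$.
For an ideal $I\subseteq\Ab$, the image $u^h(I)$ is an ideal, and
\begin{equation}\label{eq:u}
u^h(I)\subseteq\m\iff I\subseteq\m^{[p^h]}:=(x_1^{p^h},\ldots,x_N^{p^h}).
\end{equation}

Fix $f\in A$ whose reduction $\fb$ is a nonzero element of $\m$.
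In formulas in $\Ab$, elements of $A$ stand for their reductions.
Define maps $\theta,\psi_h\colon\Ab\to\Ab$ by
\[
\theta(a):=f^{p-2}u(\Delta(f)a),\qquad
\psi_h(a):=u\theta^{h-1}(f^{p-1}a)\quad(h\geq1).
\]
They are additive, with $\theta(b^pa)=b\theta(a)$ and $\psi_h(b^{p^h}a)=b\psi_h(a)$, so they send ideals to ideals.
On $V:=\Hom_k(\Ab,k)$, define operators $T_h$ by
\[
(T_h\lambda)(a):=\lambda(\psi_h(a))^{p^h}.
\]
Each $T_h$ is additive, and $T_h(c\lambda)=c^{p^h}T_h\lambda$ for $c\in k$.
Finally, let $\eps\in V$ be the functional that takes the constant term.
\end{notation}

Since $\psi_h(\Ab)$ is an ideal, $T_h\eps\neq0$ if and only if $\psi_h$ is surjective.
In that case $T_h$ is injective.
Thus the minima in the next definition exist.

\begin{definition}\label{def:height}
We call $f$ \emph{admissible} if some $\psi_h$ is surjective.
Suppose this holds, and let $0\neq\lambda\in V$.
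Starting from $\lambda_0:=\lambda$, define
\[
h_i(\lambda):=\min\{h\geq1\mid T_h\lambda_i\neq0\},\qquad
\lambda_{i+1}:=T_{h_i(\lambda)}\lambda_i.
\]
We call $\bh(\lambda):=(h_0(\lambda),h_1(\lambda),\ldots)$ the \emph{height sequence} of $\lambda$.
We abbreviate $h_i:=h_i(\eps)$.
\end{definition}

By construction, $\bh(\eps_r)=(h_r,h_{r+1},\ldots)$.
Since $T_{h_0}$ is injective, $h_i\leq h_0$ for all $i$.

For a nonzero polynomial $g$ vanishing at the origin, let $\sht(g)\in\Z_{\geq1}\cup\{\infty\}$ be the quasi-$F$-split height of the local ring of $\{g=0\}$ at the origin.
We need only the following two facts about it.

\begin{theorem}\label{qfs}
Let $g\in k[x_1,\ldots,x_N]$ be as above.
\begin{enumerate}
\item \textup{(\cite[Theorem~A]{KTY1})}
Let $b\in A$ be the lift of $g^{p-1}$ with Teichm\"uller coefficients.
Define ideals of $k[x_1,\ldots,x_N]$ by
\[
I_1:=(g^{p-1}),\qquad I_{n+1}:=u\bigl(\Delta(b)\,(I_n\cap\Ker u)\bigr)+I_1.
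\]
Then $\sht(g)=\inf\{n\mid I_n\nsubseteq\m^{[p]}\}$.
\item \textup{(\cite[Theorem~C]{KTT}; also \cite[Theorem~4.31]{KTY2})}
If $g$ defines an RDP, then $\sht(g)<\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{admissible}
If $\fb$ is a polynomial with $\sht(\fb)<\infty$, then $f$ is admissible and $h_0\leq\sht(\fb)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{qfs}(1) to $g=\fb$, and write $b=f^{p-1}+pc$.
By \eqref{eq:delta}, we have $u(\Delta(b)a)=-\theta(a)-cu(a)$, which equals $-\theta(a)$ for $a\in\Ker u$.
By induction, $I_n\subseteq\sum_{h=1}^n\theta^{h-1}(f^{p-1}\Ab)$.
Hence $\theta^{h-1}(f^{p-1}\Ab)\nsubseteq\m^{[p]}$ for some $h\leq\sht(\fb)$.
For this $h$, the map $\psi_h$ is surjective by \eqref{eq:u}.
\end{proof}

\subsection{A formula for the threshold}

Perfectoid rings enter the proof only through the following result.

\begin{theorem}[{\cite[Theorem~A]{YosB}}]\label{criterion}
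For $0\leq l_1,\ldots,l_{n-1}\leq p-1$ and $0\leq l_n\leq p$, define ideals of $\Ab$ by $I(l_n):=f^{p-l_n}\Ab$ and
\[
I(l_1,\ldots,l_n):=f^{p-l_1-1}u\bigl(\Delta(f)^{l_1}I(l_2,\ldots,l_n)\bigr)+f^{p-l_1}\Ab.
\]
As long as $s_1,\ldots,s_{n-1}\leq p-1$, put
\[
s_n:=\max\{0\leq s\leq p\mid I(s_1,\ldots,s_{n-1},s)\subseteq\m^{[p]}\};
\]
this set always contains $0$.
If $s_n\leq p-1$ for all $n\geq1$, then $A/(f)$ is perfectoid pure and
$\ppt(A/(f),p)=\sum_{n\geq1}(p-1-s_n)p^{-n}$.
\end{theorem}

We rewrite this in terms of $\bh(\eps)$.
Comparison with \cite[Theorem~2.5 and Proposition~2.8]{TY} shows that $\bh(\eps)$ is the multi-height of $A/(f)$, although we will not use this.

\begin{proposition}\label{formula}
If $f$ is admissible, then
\[
\ppt(A/(f),p)=\frac{p-2}{p-1}+\sum_{r\geq0}\frac{1}{p^{h_0+\cdots+h_r}}.
\]
In other words, the threshold has a base $p$ expansion made of consecutive blocks $(p-2,\ldots,p-2,p-1)$ of lengths $h_0,h_1,\ldots$.
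\end{proposition}

\begin{proof}
By Theorem~\ref{criterion}, it is enough to show that $(s_1,s_2,\ldots)$ consists of blocks $(1,\ldots,1,0)$ of lengths $h_0,h_1,\ldots$.
Put $\theta_l(a):=f^{p-l-1}u(\Delta(f)^la)$, so that $\theta_1=\theta$ and $u\theta_1^{h-1}\theta_0=\psi_hu$.
Unwinding the definition gives, for $n\geq2$,
\[
I(l_1,\ldots,l_n)=I(l_1,\ldots,l_{n-1})+\theta_{l_1}\cdots\theta_{l_{n-1}}(f^{p-l_n}\Ab).
\]
Since $I(s_1,\ldots,s_{n-1})\subseteq\m^{[p]}$, it follows from \eqref{eq:u} that
\[
s_n=\max\{s\mid\mu(f^{p-s}\Ab)=0\},\qquad\text{where }\mu:=\eps u\theta_{s_1}\cdots\theta_{s_{n-1}}.
\]
This also holds for $n=1$, with $\mu=\eps u$.

Write $n=h_0+\cdots+h_{r-1}+j$ with $1\leq j\leq h_r$, and assume that $s_1,\ldots,s_{n-1}$ are as claimed.
Then $\mu=\eps\psi_{h_0}\cdots\psi_{h_{r-1}}u\theta^{j-1}$, which has the same kernel as $\eps_ru\theta^{j-1}$.
So $\mu(f^{p-1}\Ab)=0$ if and only if $T_j\eps_r=0$.
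This gives $s_n=0$ if $j=h_r$, and $s_n\geq1$ if $j<h_r$.
In the latter case, $T_{h_r}\eps_r\neq0$ shows that $\mu$ is nonzero on $\theta^{h_r-j}(f^{p-1}\Ab)\subseteq f^{p-2}\Ab$.
Hence $s_n=1$.
\end{proof}

\subsection{Linear independence and pre-periodicity}

In this subsection, $f$ is admissible.
The following lemma is the key step.

\begin{lemma}\label{independent}
Nonzero functionals with pairwise distinct height sequences are linearly independent over $k$.
\end{lemma}

\begin{proof}
Suppose that finitely many of them satisfy a linear relation with all coefficients nonzero.
Among these, let $\lambda$ have the lexicographically smallest height sequence.
Put $T:=T_{h_r(\lambda)}\cdots T_{h_0(\lambda)}$ with $r$ large.
If $\mu$ is another functional in the relation and $i$ is the first index with $h_i(\lambda)\neq h_i(\mu)$, then $h_i(\lambda)<h_i(\mu)$.
The first $i$ operators send $\mu$ to $\mu_i$, and the next one kills $\mu_i$.
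Thus $T$ kills every term of the relation except that of $\lambda$.
Since $T\lambda=\lambda_{r+1}\neq0$, this is a contradiction.
\end{proof}

The next lemma is a form of \cite[Proposition~2.11]{TY} for functionals.

\begin{lemma}\label{ones}
Let $J\subseteq\Ab$ be an ideal with $J\subseteq\psi_1(J)$.
If $\lambda(J)\neq0$, then $\bh(\lambda)=(1,1,\ldots)$.
\end{lemma}

\begin{proof}
We have $(T_1\lambda)(J)\neq0$.
So $h_0(\lambda)=1$, and $\lambda_1$ again satisfies the hypothesis.
\end{proof}

For $M\geq1$, consider the finite set of rational numbers
\[
\Lambda_M:=\{t\in[0,1]\mid (p^b-p^a)t\in\Z\text{ for some integers }0\leq a<b\leq M\}.
\]
These sets increase with $M$.

\begin{theorem}\label{periodic}
Let $J\subseteq\Ab$ be an ideal with $J\subseteq\psi_1(J)$ and $\ell:=\dim_k\Ab/J<\infty$.
Then $\bh(\eps)$ is pre-periodic, and $\ppt(A/(f),p)\in\Lambda_{h_0(\ell+1)}$.
\end{theorem}

\begin{proof}
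The functionals vanishing on $J$ form a space of dimension $\ell$.
By Lemma~\ref{independent}, its nonzero elements have at most $\ell$ height sequences.
By Lemma~\ref{ones}, all functionals outside this space have the same height sequence.
Hence $\bh(\eps_i)=\bh(\eps_j)$ for some $0\leq i<j\leq\ell+1$.

Put $a:=h_0+\cdots+h_{i-1}$ and $b:=h_0+\cdots+h_{j-1}$, so that $0\leq a<b\leq h_0(\ell+1)$.
In the expansion of Proposition~\ref{formula}, the digits after position $a$ agree with those after position $b$.
Therefore $(p^b-p^a)\ppt(A/(f),p)\in\Z$.
\end{proof}

\begin{corollary}\label{isolated}
Let $g$ be a polynomial with an isolated singularity at the origin and with $H:=\sht(g)<\infty$.
Put $J:=(g,\partial_1g,\ldots,\partial_Ng)\Ab$ and $\tau:=\dim_k\Ab/J<\infty$.
Then $\ppt(A/(f),p)\in\Lambda_{H(\tau+1)}$ for every lift $f\in A$ of $g$.
\end{corollary}

\begin{proof}
By Lemma~\ref{admissible} and Theorem~\ref{periodic}, it suffices to show that the ideal $\psi_1(J)$ contains the generators of $J$.
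First, $\psi_1((x_1\cdots x_N)^{p-1}g)=g$.
For the derivatives, we use the classical computation behind the Cartier operator.
Differentiating $f^p=\phi(f)+p\Delta(f)$, dividing by $p$, and reducing modulo $p$ gives
\[
g^{p-1}\partial_ig=x_i^{p-1}(\partial_ig)^p+\partial_i\Delta(f).
\]
Multiply by $\prod_{j\neq i}x_j^{p-1}$ and apply $u$.
The last term contributes zero, because it has no monomial whose $x_i$-exponent is $-1$ modulo $p$.
Hence $\psi_1\bigl(\partial_ig\prod_{j\neq i}x_j^{p-1}\bigr)=\partial_ig$.
\end{proof}

\section{On type \texorpdfstring{$D$}{D} in characteristic two}

\begin{notation}\label{notation:D}
Let $p=2$ and $A=W(k)[[x,y,z]]$.
The lifts of Artin's equations of types $D_{2n}^r$ and $D_{2n+1}^r$, where $n\geq2$ and $0\leq r<n$, are
\[
f=g+xy^mz+2G,\qquad g=z^2+x^2y+xy^n\ \text{ or }\ g=z^2+x^2y+y^nz,
\]
with $G\in A$.
Here $m=n-r$ if $r\geq1$.
If $r=0$, we put $m=\infty$ and read $y^m$ and $y^{m-1}$ as $0$.
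Every such $f$ is admissible by Theorem~\ref{qfs}(2) and Lemma~\ref{admissible}.
Since $\theta(a)=u(\Delta(f)a)$, we have
\[
\psi_h(a)=u^h(f_ha),\qquad\text{where }f_h:=f\Delta(f)^{2^{h-1}-1}\in\Ab.
\]
Note also that $\Delta$ preserves congruences modulo $y^jA$, because this ideal is $\phi$-stable and $A/y^jA$ is $2$-torsion free.
\end{notation}

\subsection{Arbitrary lifts}

The Tjurina numbers in type $D$ are unbounded.
Nevertheless, $h_0$ alone bounds the denominator of the threshold.

\begin{proposition}\label{typeD}
In the setting of Notation~\ref{notation:D}, we have $\ppt(A/(f),2)\in\Lambda_{h_02^{h_0}}$.
\end{proposition}

\begin{proof}
The map $u$ kills every monomial having an even exponent, so
\[
\psi_1(xz)=x,\qquad\psi_1(xyz)=z,\qquad\psi_1(y^{m-1})=y^{m-1}.
\]
Thus $J:=(x,y^{m-1},z)$ satisfies $J\subseteq\psi_1(J)$.
Put $q:=2^{h_0}$.
If $m<q$, then $J$ has colength $m-1$, and Theorem~\ref{periodic} gives the assertion.

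Suppose $m\geq q$.
By \eqref{eq:delta}, we have $\fb\equiv g$ and $\Delta(f)\equiv\Delta(g)+G^2$ modulo $y^q\Ab$.
One variable $w\in\{x,z\}$ occurs in $g$ only with even exponents.
The same is then true of $\Delta(g)$ and $G^2$ in $\Ab$, and hence of $f_{h_0}$ modulo $y^q$.
Since $\psi_{h_0}$ is surjective, $f_{h_0}$ contains a monomial outside $\m^{[q]}$.
Its $w$-exponent is even, so it is at most $q-2$.
Therefore $wf_{h_0}\notin\m^{[q]}$.

By \eqref{eq:u}, this says that $\eps_1$ is nonzero on $w\Ab\subseteq J$.
Lemma~\ref{ones} gives $\bh(\eps)=(h_0,1,1,\ldots)$.
So the threshold is $2^{1-h_0}$, which lies in $\Lambda_{h_0}$.
\end{proof}

\subsection{Lifts with threshold \texorpdfstring{$1/m$}{1/m}}

The following examples, and the recursion that ends the proof, are those of \cite[Theorem~4.11]{TY}.
We verify them using homogeneity in $x$ and $z$.

\begin{proposition}\label{reciprocal}
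Let $m\geq1$ be an integer and let
\[
f=z^2+x^2y+xy^{2m}+xy^mz+2xz,
\]
which lifts the equation of type $D_{4m}^m$.
Then $\ppt(A/(f),2)=1/m$.
\end{proposition}

\begin{proof}
Let $h\geq1$ and $q:=2^h$.
Modulo $y^{2m}\Ab$, we have
\[
\fb\equiv z^2+x^2y+xy^mz,\qquad
\Delta(f)\equiv(1+y)x^2z^2+xy^mz^3+x^3y^{m+1}z.
\]
These are forms in $x,z$ of degrees $2$ and $4$, so $f_h$ is congruent to a form in $x,z$ of degree $2q-2$.
Therefore
\begin{equation}\label{eq:gamma}
f_h\equiv\gamma\,(xz)^{q-1}\pmod{(x^q,y^{2m},z^q)}\qquad\text{for some }\gamma\in k[y].
\end{equation}
Modulo $y^{m+1}$, the only terms of $\fb$ and $\Delta(f)$ of odd degree in $x$ are $xy^mz$ and $xy^mz^3$.
Once one of them is chosen in the product $\fb\Delta(f)^{q/2-1}$, the other factors matter only modulo $y$, where $\fb\equiv z^2$ and $\Delta(f)\equiv x^2z^2$.
So the part of $f_h$ of odd degree in $x$ is
\[
y^m(xz)^{q-1}+(q/2-1)\,x^{q-3}y^mz^{q+1}\pmod{y^{m+1}},
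\]
the second term being absent for $q=2$.
Hence $\gamma\equiv y^m\pmod{y^{m+1}}$.

Say that $\lambda\in V$ has \emph{level} $j\geq1$ if it vanishes on $(x,y^j,z)$ and $\lambda(y^{j-1})\neq0$.
Suppose that $\lambda$ has level $j$ and $qj\leq2m$.
Then $\lambda u^h$ vanishes on $\mathfrak a:=(x^q,y^{qj},z^q)$, and \eqref{eq:gamma} holds modulo $\mathfrak a$.
There are two cases.
\begin{itemize}
\item If $qj\leq m$, then $f_h\in\mathfrak a$, so $T_h\lambda=0$.
\item If $j':=qj-m>0$, then $f_h\cdot(x,y^{j'},z)\subseteq\mathfrak a$ and $f_hy^{j'-1}\equiv x^{q-1}y^{qj-1}z^{q-1}$ modulo $\mathfrak a$.
Since $u^h$ sends this monomial to $y^{j-1}$, the functional $T_h\lambda$ has level $j'$.
\end{itemize}

If $j\leq m$, then the least $h\geq1$ with $2^hj>m$ satisfies $2^hj\leq2m$.
As $\eps$ has level $j_0=1$, induction shows that each $\eps_r$ has a level $j_r\leq m$, and that $j_{r+1}=2^{h_r}j_r-m$.
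Equivalently,
\[
\frac{j_r}{m}=\frac{1}{2^{h_r}}\Bigl(1+\frac{j_{r+1}}{m}\Bigr).
\]
Iterating gives $1/m=\sum_{r\geq0}2^{-(h_0+\cdots+h_r)}$, which is the threshold by Proposition~\ref{formula}.
\end{proof}

\section{Rationality and finiteness away from zero}

\begin{theorem}\label{main}
The set $\Sigma$ is contained in $\Q\cap[0,1]$, and $\Sigma\cap[c,1]$ is finite for every $c>0$.
If $p=2$, then $1/m\in\Sigma$ for all integers $m\geq1$.
In particular, Theorem~\ref{intro:main} holds.
\end{theorem}

\begin{proof}
Put $A:=W(k)[[x,y,z]]$, and let $R$ be a $W(k)$-lift of an RDP.
Then $R/pR\simeq\Ab/(\fb)$ for one of the polynomials $\fb$ in \cite[Section~3]{Art}.
Lifting $x,y,z$ gives a surjection $A\to R$, say with kernel $K$.
Since $R$ is $p$-torsion free, $K/pK\simeq\fb\Ab$.
By Nakayama's lemma, $K=(f)$ for a lift $f$ of $\fb$.
Conversely, $A/(f)$ is a $W(k)$-lift for every lift $f$ of $\fb$.
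We distinguish three cases.

\emph{Type $A$, or type $D$ with $p$ odd.}
Here $\fb=xy+z^{n+1}$ or $\fb=z^2+x^2y+y^{n-1}$.
Accordingly, $\fb^{\,p-1}$ contains $(xy)^{p-1}$ with coefficient $1$, or $(x^2yz^2)^{(p-1)/2}$ with coefficient $\binom{p-1}{(p-1)/2}\neq0$.
So $\psi_1$ is surjective by \eqref{eq:u}.
Then all $h_i$ equal $1$, and $\ppt(R,p)=1$ by Proposition~\ref{formula}.

\emph{Type $E$.}
There are finitely many equations $\fb$.
By Theorem~\ref{qfs}(2) and Corollary~\ref{isolated}, the thresholds of all their lifts lie in a single set $\Lambda_M$.

\emph{Type $D$ with $p=2$.}
The threshold lies in $\Lambda_{h_02^{h_0}}$ by Proposition~\ref{typeD}, so it is rational.
It is at most $2^{1-h_0}$ by Proposition~\ref{formula}.
Thus $\ppt(R,2)\geq c$ bounds $h_0$ in terms of $c$, which leaves finitely many values.

This proves the first assertion, and the second is Proposition~\ref{reciprocal}.
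Finally, an infinite strictly increasing sequence in $\Sigma$, or a nonzero accumulation point, would give infinitely many elements of $\Sigma\cap[c,1]$ for some $c>0$.
\end{proof}

\end{document}
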